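# Cyclic κ-Induction: A Stronger Latticed k-Induction, with Completeness and Maximality Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the κ-induction theorem of Batz, Chen, Kaminski, Katoen, Matheja and Schröer. The new rule is sound for every monotone map on a complete lattice and contains κ-induction at every depth. Its basic instance is complete at finite depth for all finite systems of equations, without assuming a unique fixed point. On systems of bounded branching it subsumes every sound local test in a precisely defined class. For linear probabilistic programs, its premise at each finite depth is still decidable by one linear-arithmetic query. At transfinite depth it proves all bounded valid bounds of a probabilistic loop exactly when almost every run terminates or visits some state infinitely often. We also show that, apart from finite Kleene iteration, no universal rule in the language of lattices improves on κ-induction.

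## 1. Introduction

Let $(E,\sqsubseteq)$ be a complete lattice, $\Phi:E\to E$ a monotone map and $\mu=\operatorname{lfp}\Phi$. Call $f\in E$ *valid* if $\mu\sqsubseteq f$. Define
$$b_0=\bot,\quad b_{\alpha+1}=\Phi(b_\alpha),\qquad\qquad u_0=f,\quad u_{\kappa+1}=f\sqcap\Phi(u_\kappa),$$
taking joins for $b$ and meets for $u$ at limit ordinals. The Kleene iterates $b_\alpha$ ascend and eventually equal $\mu$. The $u_\kappa$ descend, and they stay above $\mu$ if $f$ is valid [1, Lemma 1]. One calls $f$ *$(\kappa+1)$-inductive* if $\Phi(u_\kappa)\sqsubseteq f$.

### Previous results

Batz et al. [1] proved the following.

* **Soundness** (their main result, Theorem 2). Every $(\kappa+1)$-inductive $f$ is valid.
* **Completeness** (Theorem 3 and its corollary). If $\Phi$ has exactly one fixed point, every valid $f$ is $\kappa$-inductive for some ordinal $\kappa$. A finite $\kappa$ suffices if $\Phi^n(\top)=\mu$ for some finite $n$.
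* **Decidability.** For linear probabilistic loops and finite $k$, $k$-inductivity is decidable.

To my knowledge these remain the strongest general results on latticed $k$-induction. Yang et al. [2] showed that a variant due to Lu and Xu is equivalent to it, and used it and its dual to synthesize bounds. The rule has since been derived algebraically [3], adapted to weighted programs and to reachability-closed sets of states [4], and implemented with decision diagrams [5]. Other methods, such as [6, 7], instead search for an inductive invariant.

For Boolean transition systems more is known. Sheeran, Singh and Stålmarck [8] made $k$-induction complete on finite systems by restricting it to loop-free paths. The rule of [1] generalizes only the version without this restriction. It is incomplete even on a four-state Markov chain (Section 7).

### New results

We define a rule parameterized by a set $M\subseteq E$ of auxiliary hypotheses. The case $M=\emptyset$ is the rule of [1]. On a product lattice $L^S$, the hypotheses "the value at $s$ is at most $v$" give a canonical instance, which we call *cyclic induction*. Like $k$-induction, it takes only $\Phi$ and $f$ as input.

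1. The rule is sound for all $E,\Phi,M$, and is complete under a condition weaker than uniqueness of the fixed point (Theorems 2 and 3).
2. Cyclic $k$-induction proves every valid bound if all simple dependency paths have at most $k$ vertices. This holds for every $L$ and every monotone $\Phi$. For Boolean systems the rule is exactly the loop-free rule of [8] (Theorem 5).
3. On systems of bounded branching, finite cyclic induction proves everything that any local test proves (Theorem 6).
4. For linear probabilistic loops, cyclic $k$-inductivity is decidable in the same logic as $k$-inductivity (Theorem 8).
5. For probabilistic loops with bounded postexpectation, we characterize the bounded $f$ that cyclic induction proves. It proves all bounded valid $f$ if and only if almost every run terminates or visits some state infinitely often. Depth $\omega\cdot2+1$ suffices (Theorem 9).
6. Apart from finite Kleene iteration, $\kappa$-induction is the strongest universal rule in the language $(\sqcap,\sqcup,\bot,\top,\Phi,f)$ (Theorem 11). Cyclic 3-induction already proves a bound that no such rule proves.

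As an application, a benchmark on which [1] reports a timeout is not $k$-inductive for any finite $k$, but is cyclically 6-inductive.

**Sources of ideas.** Accumulating hypotheses along a proof is the idea behind Winskel's tagged fixed points [9], parameterized coinduction [10] and relative induction in IC3 [11]. Solving for one coordinate at a time goes back to Bekić [12]. The term "founded" follows the unfounded sets of logic programming [13]. Setting closed classes to zero, which happens implicitly in Theorem 9, is a standard preprocessing step in finite-state interval iteration [14].

## 2. The rule

Fix $M\subseteq E$. For $a\in E$, thought of as the hypotheses currently assumed, define
$$
\begin{aligned}
U_0(a)&=f\sqcap a,\\
V_\kappa(a)&=\Phi(U_\kappa(a))\ \sqcap\ \bigwedge\{m\in M:\ \Phi(U_\kappa(a\sqcap m))\sqsubseteq m\},\\
U_{\kappa+1}(a)&=f\sqcap a\sqcap V_\kappa(a),\\
U_\lambda(a)&=\bigwedge\nolimits_{\kappa<\lambda}U_\kappa(a)\qquad(\lambda\text{ a limit ordinal}).
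\end{aligned}
$$
Here $\bigwedge$ is the meet in $E$. Thus a hypothesis $m$ may be used once it has been re-established under the assumption $m$, and such arguments may be nested.

Write $U_\kappa=U_\kappa(\top)$ and $V_\kappa=V_\kappa(\top)$. Call $f$ **$(\kappa+1,M)$-inductive** if $V_\kappa\sqsubseteq f$.

**Lemma 1.** $U_\kappa(a)$ and $V_\kappa(a)$ are monotone in $a$, and antitone in $M$ and in $\kappa$. For $M=\emptyset$ we have $U_\kappa=u_\kappa$ and $V_\kappa=\Phi(u_\kappa)$.

*Proof.* Lowering the values $U_\kappa(a\sqcap m)$, or enlarging $M$, enlarges the set whose meet is taken. This gives the claims about $a$ and $M$ by transfinite induction. It also shows that the maps $U_\kappa(\cdot)\mapsto V_\kappa(\cdot)\mapsto U_{\kappa+1}(\cdot)$ are monotone on the function lattice $E^E$. Since $U_1(\cdot)\sqsubseteq U_0(\cdot)$, the iteration descends. The last claim is immediate. ∎

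**Theorem 2 (soundness).** For every $M$ and every ordinal $\kappa$,
$$\Phi(u_\kappa)\sqsubseteq f\quad\Longrightarrow\quad V_\kappa\sqsubseteq f\quad\Longrightarrow\quad \mu\sqsubseteq f.$$

*Proof.* The first implication follows from Lemma 1. For the second, we prove by induction on $\kappa$ that for all $\alpha$ and $a$,
$$b_\alpha\sqsubseteq f\sqcap a\quad\Longrightarrow\quad b_\alpha\sqsubseteq U_\kappa(a)\ \text{ and }\ b_{\alpha+1}\sqsubseteq V_\kappa(a).\tag{1}$$
The first conclusion is trivial at $\kappa=0$ and passes to limits. At a successor it follows from the second conclusion at the predecessor, since $b_\alpha\sqsubseteq b_{\alpha+1}$.

Assume the first conclusion at $\kappa$, for all $\alpha$ and $a$, and let $b_\alpha\sqsubseteq f\sqcap a$. Then $b_{\alpha+1}\sqsubseteq\Phi(U_\kappa(a))$. Suppose $\Phi(U_\kappa(a\sqcap m))\sqsubseteq m$. We show $b_\beta\sqsubseteq m$ for all $\beta\le\alpha+1$ by induction on $\beta$. Zero and limits are clear. If $\beta\le\alpha$ and $b_\beta\sqsubseteq m$, then $b_\beta\sqsubseteq f\sqcap a\sqcap m$. Hence $b_\beta\sqsubseteq U_\kappa(a\sqcap m)$, and so $b_{\beta+1}\sqsubseteq m$. This proves (1).

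Now let $V_\kappa\sqsubseteq f$. By (1) with $a=\top$, $b_\alpha\sqsubseteq f$ implies $b_{\alpha+1}\sqsubseteq f$. So every $b_\alpha$ is below $f$, and hence so is $\mu$. ∎

Call $x\in E$ **$M$-founded** if $x\sqsubseteq\Phi(x)$ and, for every finite meet $p$ of elements of $M$, $\Phi(x\sqcap p)\sqsubseteq p$ implies $x\sqsubseteq p$.

**Theorem 3 (completeness on arbitrary lattices).**

(a) Let $p=m_1\sqcap\dots\sqcap m_n$ with $m_i\in M$. If $\Phi(U_\kappa\sqcap p)\sqsubseteq p$, then $U_{\kappa+n}\sqsubseteq p$. In particular, if $\Phi(f\sqcap p)\sqsubseteq f\sqcap p$, then $f$ is $(n+1,M)$-inductive.

(b) Suppose every $M$-founded $x\sqsupseteq\mu$ is a fixed point. Then every valid $f$ is $(\kappa+1,M)$-inductive for some $\kappa$. For $M=\emptyset$ this condition is also necessary.

If the fixed point is unique, every $x\sqsubseteq\Phi(x)$ lies below $\mu$. So (b) contains the completeness theorem of [1].

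*Proof.* (a) For $J\subseteq\{1,\dots,n\}$ put $a_J=\bigwedge_{i\in J}m_i$. We show by induction on $j$ that $U_{\kappa+j}(a_J)\sqsubseteq p$ whenever $|J|\ge n-j$. For $j=0$ we have $a_J=p$.

Let $|J|\ge n-j-1$. For $i\in J$ we have $U_{\kappa+j+1}(a_J)\sqsubseteq a_J\sqsubseteq m_i$. For $i\notin J$, the induction hypothesis and Lemma 1 give
$$\Phi(U_{\kappa+j}(a_J\sqcap m_i))\sqsubseteq\Phi(U_\kappa\sqcap p)\sqsubseteq m_i,$$
so again $U_{\kappa+j+1}(a_J)\sqsubseteq m_i$. This completes the induction, and $j=n$, $J=\emptyset$ gives the claim. For the last assertion take $\kappa=0$, which yields $V_n\sqsubseteq\Phi(U_n)\sqsubseteq\Phi(f\sqcap p)\sqsubseteq f$.

(b) The descending sequence $U_\kappa$ has a constant value $x\sqsubseteq f$ from some $\kappa$ on. Then $x=U_{\kappa+1}\sqsubseteq\Phi(x)$, and (a) shows that $x$ is $M$-founded. If $f$ is valid, (1) gives $x\sqsupseteq\mu$. Hence $V_\kappa\sqsubseteq\Phi(x)=x\sqsubseteq f$.

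For necessity, suppose $\mu\sqsubseteq x\sqsubseteq\Phi(x)\ne x$. The valid bound $f=x$ has $u_\kappa=x$ for all $\kappa$, so it is never $(\kappa+1)$-inductive. ∎

## 3. Systems of equations

Let $E=L^S$, where $L$ is a complete lattice and $S$ is any set. Write $\Phi_s(h)=\Phi(h)(s)$. Fix sets $D(s)\subseteq S$ such that $\Phi_s(h)$ depends only on the restriction of $h$ to $D(s)$. A *path* is a sequence $s_1,\dots,s_j$ with $s_{i+1}\in D(s_i)$. It is *simple* if its vertices are distinct.

Let $\langle s,v\rangle\in E$ have value $v$ at $s$ and $\top$ elsewhere. From now on take
$$M=\{\langle s,v\rangle:s\in S,\ v\in L\},$$
and say **cyclically $\kappa$-inductive** for $(\kappa,M)$-inductive. The definition of $V$ becomes
$$V_\kappa(a)(s)=\operatorname{lfp}\Big(v\mapsto\Phi_s\big(U_\kappa(a\sqcap\langle s,v\rangle)\big)\Big).\tag{2}$$
Indeed, only hypotheses $\langle s,v\rangle$ affect coordinate $s$, and those in the meet correspond to the prefixed points $v$ of the displayed monotone map. Their meet is its least fixed point. This is below the map's value at $v=\top$, which is $\Phi_s(U_\kappa(a))$.

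So cyclic induction needs only least fixed points in one variable over $L$.

**Lemma 4.** Let $s\in W\subseteq S$, and suppose every simple path inside $W$ starting at $s$ has at most $k$ vertices. Let $h\in E$ satisfy
$$f(t)\sqsubseteq h(t)\quad(t\notin W),\qquad f(t)\sqcap\Phi_t(h)\sqsubseteq h(t)\quad(t\in W).$$
Then $V_{k-1}(s)\sqsubseteq\Phi_s(h)$.

*Proof.* For a simple path $\pi=(s_1,\dots,s_j)$ inside $W$ with $s_1=s$, put $a_\pi=\bigwedge_{i\le j}\langle s_i,\Phi_{s_i}(h)\rangle$. We prove by downward induction on $j\le k$ that
$$\Phi_{s_j}(U_{k-j}(a_\pi))\sqsubseteq\Phi_{s_j}(h).\tag{3}$$
It suffices to show $U_{k-j}(a_\pi)(t)\sqsubseteq h(t)$ for each $t\in D(s_j)$.

* If $t\notin W$, the left side is below $f(t)\sqsubseteq h(t)$.
* If $t$ lies on $\pi$, it is below $f(t)\sqcap a_\pi(t)=f(t)\sqcap\Phi_t(h)\sqsubseteq h(t)$.
* Otherwise $\pi t$ is a simple path inside $W$, so $j<k$. By (3) for $\pi t$ and by (2), $V_{k-j-1}(a_\pi)(t)\sqsubseteq\Phi_t(h)$. So the left side is again below $f(t)\sqcap\Phi_t(h)$.

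The case $j=1$ of (3), together with (2), proves the lemma. ∎

**Theorem 5 (finite completeness).**

(a) Let $f$ be valid. Suppose that for each $s$ with $\Phi_s(f)\not\sqsubseteq f(s)$, every simple path from $s$ has at most $k$ vertices. Then $f$ is cyclically $k$-inductive. In particular, if $S$ is finite, every valid $f$ is cyclically $|S|$-inductive.

(b) For a transition system with initial states $I$, let $L=\{0,1\}$, $\Phi(X)=I\cup\operatorname{Succ}(X)$ and $f=Q\subseteq S$. Then $Q$ is cyclically $k$-inductive if and only if both of the following hold:

* all states reachable from $I$ in fewer than $k$ steps lie in $Q$;
* no execution of $k+1$ pairwise distinct states has its first $k$ states in $Q$ and its last state outside $Q$.

*Proof.* (a) If $\Phi_s(f)\sqsubseteq f(s)$, use $V_{k-1}\sqsubseteq V_0\sqsubseteq\Phi(f)$. Otherwise Lemma 4 with $W=S$ and $h=\mu$ gives $V_{k-1}(s)\sqsubseteq\mu(s)\sqsubseteq f(s)$.

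(b) The least fixed point of a monotone map on $\{0,1\}$ is its value at $0$. So by (2), $s\in V_j(S\setminus A)$ if and only if $s\in I$ or $s$ has a predecessor in $U_j(S\setminus(A\cup\{s\}))$.

By induction on $k$, it follows that $s\in V_{k-1}(S\setminus A)$ if and only if there is an execution $t_j\to\dots\to t_1\to t_0=s$ of distinct states such that $t_1,\dots,t_j\in Q\setminus A$ and either $j=k$, or $j<k$ and $t_j\in I$.

Take $A=\emptyset$ and $s\notin Q$. Executions with $j=k$ are the violations of the second condition. One with $j<k$ exists exactly when the first condition fails, as one sees by taking a shortest execution from $I$ to $S\setminus Q$. ∎

The depth in (a) is optimal. Take a directed path with $k\ge2$ states, $I=\emptyset$, and let $Q$ omit only the last state. Then $Q$ is valid, but by (b) it is not cyclically $(k-1)$-inductive.

## 4. Maximality among local tests

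Fix $L$. Let $B_r(s)$ be the set of endpoints of paths from $s$ with at most $r$ vertices. A **local test of radius $r\ge1$** assigns "pass" or "fail" to every state of every system $(S,D,\Phi,f)$ over $L$, subject to three conditions.

* **(T1) Soundness.** If all states pass, then $f$ is valid.
* **(T2) It contains Park induction.** If $\Phi_s(f)\sqsubseteq f(s)$, then $s$ passes.
* **(T3) Locality and monotonicity.** Suppose $s$ passes for $(S,D,\Phi,f)$. Then it passes for every system $(S,D,\Phi',f)$ with $\Phi'_t\sqsubseteq\Phi_t$ pointwise for all $t\in B_r(s)$.

No computability or syntactic restriction is imposed.

The $r$-induction test $\Phi_s(u_{r-1})\sqsubseteq f(s)$ is a local test of radius $r$. So is the cyclic test $V_{r-1}(s)\sqsubseteq f(s)$. For the latter, (T1) is Theorem 2 and (T2) follows from $V_{r-1}\sqsubseteq\Phi(f)$. For (T3), induction using (2) shows that $V_j(a)(s)$ depends only on the $\Phi_t$ with $t\in B_{j+1}(s)$, and monotonically so.

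**Theorem 6.** If $s$ passes some local test of radius $r$ and $|B_r(s)|\le N<\infty$, then $V_{N-1}(s)\sqsubseteq f(s)$.

Consequently, if $|D(s)|\le d$ for all $s$, every bound proved by a local test of radius $r$ is cyclically $(1+d+\dots+d^{r-1})$-inductive.

*Proof.* Put $B=B_r(s)$ and define
$$\Phi'_t(h)=\begin{cases}\Phi_s(h)&t=s,\\ \Phi_t(h)\sqcap f(t)&t\in B\setminus\{s\},\\ f(t)&t\notin B.\end{cases}$$
For $\Phi'$, the state $s$ passes by (T3), and every other state passes by (T2). By (T1), $h=\operatorname{lfp}\Phi'$ satisfies $h\sqsubseteq f$. The equation $h=\Phi'(h)$ gives the hypotheses of Lemma 4 for $\Phi$ with $W=B$. Hence
$$V_{N-1}(s)\sqsubseteq\Phi_s(h)=h(s)\sqsubseteq f(s).\qquad∎$$

This gives an exact description of finite cyclic induction. For $W\subseteq S$, let $H_W$ be the least solution of
$$h(t)=\Phi_t(h)\quad(t\in W),\qquad h(t)=f(t)\quad(t\notin W).$$

**Corollary 7.** Let $L$ be a chain and let the sets $D(s)$ have bounded finite size. Then $f$ is cyclically $k$-inductive for some finite $k$ if and only if there is a finite $N$ such that every $s$ lies in a set $W$ with $|W|\le N$ and $H_W(s)\sqsubseteq f(s)$.

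*Proof.* For "if", apply Lemma 4 with $h=H_W$.

For "only if", apply the proof of Theorem 6 to the cyclic test of radius $k$. Put $W=\{s\}\cup\{t\in B:h(t)\ne f(t)\}$. Since $L$ is a chain, $h(t)=\Phi_t(h)$ on $W$. Outside $W$ we have $h=f$. Thus $H_W(s)\sqsubseteq h(s)\sqsubseteq f(s)$, and $|W|\le|B_k(s)|$ is uniformly bounded. ∎

## 5. Probabilistic loops

Consider a loop $\mathtt{while}(\varphi)\{C\}$ with loop-free probabilistic body and postexpectation $g$, as in [1]. Here $L=[0,\infty]$, the state space $S$ is countable, and
$$\Phi(h)=[\neg\varphi]\,g+Ph.$$
If $s\models\varphi$, then $P(s,\cdot)$ is the distribution after one execution of $C$. Otherwise $s$ is *terminal* and $P(s,\cdot)=0$. The supports $D(s)$ of these rows have bounded finite size. The least fixed point $\mu$ is the weakest preexpectation of the loop. We use $0\cdot\infty=0$.

### 5.1 Decidability

We use the class $\mathsf{LinExp}$ of [1]. It consists of the piecewise linear expectations over natural-number variables, with rational coefficients and possibly the value $\infty$. By [1, Lemma 3 and Theorems 7 and 8]:

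* each member can effectively be written as a case distinction over linear guards, each case being a linear expression or $\infty$;
* $\mathsf{LinExp}$ is effectively closed under minimum;
* an inequality between two members reduces to one satisfiability query in quantifier-free linear integer and real arithmetic (QF_LIRA).

**Theorem 8.** For a linear loop, $f,g\in\mathsf{LinExp}$ and finite $k$, the expectation $V_k$ belongs to $\mathsf{LinExp}$ and is computable. Hence cyclic $(k+1)$-inductivity is decidable by one QF_LIRA query.

*Proof.* Restrict states to the finitely many variables that occur. Call a function $F(z,v)$ of $z\in\mathbb N^m$ and $v\in[0,\infty]^l$ *tame* if linear guards partition the $z$-space into finitely many cells, on each of which $F$ is a finite minimum
$$F=\min_i\Big(e_i(z)+\sum_jc_{ij}v_j\Big),\qquad e_i\in\mathsf{LinExp},\quad c_{ij}\in\mathbb Q_{\ge0},\quad\sum_jc_{ij}\le1.$$
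Tame functions are effectively closed under minimum, case distinction by linear guards, and substitution of linear expressions for $z$. They are also closed under rational convex combinations, because addition distributes over minimum.

Next we show closure under least fixed points in one of the real variables, say $w$. A value is a prefixed point of a finite minimum exactly when it is a prefixed point of one of its terms. So it suffices to treat one term $A+cw$, with $A$ independent of $w$.

* If $c<1$, the least fixed point is $A/(1-c)$. Its coefficients still sum to at most $1$.
* If $c=1$, all other coefficients vanish, so $A=e(z)$. The least fixed point is $[e(z)>0]\cdot\infty$, which lies in $\mathsf{LinExp}$.

Symbolic execution of the body partitions $S$ by linear guards. On each cell, either $\Phi_s(h)=g(s)$ or $\Phi_s(h)=\sum_jp_j\,h(\theta_j(s))$. Here the $p_j$ are rational probabilities summing to $1$, and the $\theta_j$ are tuples of linear expressions.

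For $a=\bigwedge_{i\le l}\langle s_i,v_i\rangle$, the value $a(s)=\min\{v_i:s_i=s\}$, with $\min\emptyset=\infty$, is tame in $(s,s_1,\dots,s_l;\,v_1,\dots,v_l)$. By (2) and induction on $k$, simultaneously for all $l$, both $U_k(a)(s)$ and $V_k(a)(s)$ are effectively tame. For $l=0$, a tame function belongs to $\mathsf{LinExp}$. ∎

### 5.2 Exact completeness

Let $X_0,X_1,\dots$ be the run of the loop, which ends on reaching a terminal state. The run **escapes** if it is infinite and visits every state only finitely often. Put $\varepsilon(s)=\Pr_s[\text{escape}]$. Let $R$ be the set of *recurrent* states, that is, nonterminal states with return probability $1$.

We use the following standard facts on countable Markov chains [15, §1.5]. The set $R$ is a union of closed classes. Within such a class, each state is almost surely reached from every other. States outside $R$ are almost surely visited only finitely often.

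It follows that, almost surely, a run escapes exactly when it is infinite and never enters $R$. Also $P\varepsilon=\varepsilon$, and both $\mu$ and $\varepsilon$ vanish on $R$.

For $s\notin R$, let $\eta_s(t)$ be the probability of visiting $s$ from $t$, counting time $0$. Then
$$\eta_s(s)=1,\qquad P\eta_s\le\eta_s,\qquad(P\eta_s)(s)<1,\qquad\eta_s|_R=0.\tag{4}$$

Let $\mathcal G$ be the set of bounded expectations $x$ with $x\le\Phi(x)$ and $x|_R=0$.

**Theorem 9.** Let $g$ be bounded. For bounded $f$ the following are equivalent:

1. $f$ is cyclically $(\kappa+1)$-inductive for some ordinal $\kappa$;
2. $f$ is cyclically $(\omega\cdot2+1)$-inductive;
3. every $x\in\mathcal G$ with $x\le f$ satisfies $\Phi(x)\le f$.

Moreover, these hold for every bounded valid $f$ if and only if $\varepsilon\equiv0$.

For comparison, let $g\le K$ with $K>0$. The greatest fixed point in $[0,K]^S$ is $\mu+K\Pr[\text{nontermination}]$. So the uniqueness hypothesis of [1] amounts there to almost-sure termination. Theorem 9 also allows all recurrent nontermination, including in infinite null-recurrent classes.

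*Proof.* Clearly 2 implies 1.

**3 implies 2.** Let $f\le K$, let $s\in R$, and put $a=\langle s,0\rangle$. Since $U_{n+1}(a)\le f\sqcap a\sqcap\Phi(U_n(a))$, induction on $n$ gives
$$U_n(a)(t)\le K\Pr_t[X_0,\dots,X_n\ne s]$$
for all $t$ in the class of $s$. Hence $U_\omega(a)$ vanishes on that class, and $\Phi_s(U_\omega(a))=0$. By (2), $V_\omega(s)=0$. Thus $U_{\omega+1}$ vanishes on $R$.

Put $x=U_{\omega\cdot2}=\inf_nU_{\omega+n}$. Each row of $P$ has finite support, so
$$\Phi(x)=\inf_n\Phi(U_{\omega+n})\ge\inf_nU_{\omega+n+1}=x.$$
Therefore $x\in\mathcal G$ and $x\le f$. Condition 3 gives $V_{\omega\cdot2}\le\Phi(x)\le f$.

**1 implies 3.** We show by induction on $\kappa$ that for all $a$ and all $x\in\mathcal G$,
$$x\le f\sqcap a\quad\Longrightarrow\quad x\le U_\kappa(a)\ \text{ and }\ \Phi(x)\le V_\kappa(a).\tag{5}$$
As for (1), the first conclusion follows from (5) at smaller ordinals, using $x\le\Phi(x)$. For the second, fix $s$ and put $v=V_\kappa(a)(s)$. By (2) and the first conclusion,
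$$y\in\mathcal G,\quad y\le f\sqcap a,\quad y(s)\le v\qquad\Longrightarrow\qquad\Phi_s(y)\le\Phi_s\big(U_\kappa(a\sqcap\langle s,v\rangle)\big)=v.\tag{6}$$
So it suffices to show $x(s)\le v$.

Suppose instead that $\delta=x(s)-v>0$. Then $s\notin R$. Put $y=\max(x-\delta\eta_s,0)$. By (4),
$$\Phi(y)\ge\Phi(x)-\delta P\eta_s\ge x-\delta P\eta_s\ge x-\delta\eta_s.$$
Since also $\Phi(y)\ge0$ and $y\le x$, we have $y\in\mathcal G$ and $y\le f\sqcap a$. Moreover $y(s)=v$. But
$$\Phi_s(y)\ge x(s)-\delta(P\eta_s)(s)>x(s)-\delta=v,$$
contradicting (6). This proves (5). With $a=\top$ we obtain $\Phi(x)\le V_\kappa\le f$.

**The last assertion.** Suppose $\varepsilon\equiv0$, and let $x\in\mathcal G$. Then
$$x(s)\le\Phi^n(x)(s)=b_n(s)+(P^nx)(s)\le\mu(s)+\|x\|_\infty\Pr_s[X_n\text{ exists and }X_n\notin R].$$
The last probability tends to $\varepsilon(s)=0$. Thus $x\le\mu$, and $\Phi(x)\le\mu\le f$ for every valid $f$. So condition 3 holds.

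Conversely, suppose $\varepsilon(s)>0$. Then $s\notin R$, and the strong Markov property gives $\varepsilon\ge\varepsilon(s)\eta_s$. So
$$f=\mu+\varepsilon-\varepsilon(s)\eta_s$$
is bounded and valid, and it vanishes on $R$. By (4), $\Phi(f)=\mu+\varepsilon-\varepsilon(s)P\eta_s\ge f$, with strict inequality at $s$. Hence $x=f$ violates condition 3. ∎

At finite depth we can locate the provable thresholds exactly.

**Corollary 10.** Let $g\le1$. Let $f$ equal $\lambda\le1$ at $s_0$ and $1$ elsewhere. Let $q$ be the probability that the run from $s_0$ visits infinitely many states. Then $f$ is cyclically $k$-inductive for some finite $k$ if $\lambda>\mu(s_0)+q$, and only if $\lambda\ge\mu(s_0)+q$.

*Proof.* Apply Corollary 7. A state $s\ne s_0$ satisfies its condition with $W=\{s\}$, since $H_W\le1$.

For finite $W\ni s_0$, the value $H_W(s_0)$ is the expectation of a payoff $Z_W$. This payoff is $1$ if the run leaves $W$, the final value of $g$ if it terminates without leaving $W$, and $0$ otherwise.

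Let $Z$ be the final value of $g$ on terminating runs, $1$ on runs visiting infinitely many states, and $0$ otherwise. Then $Z_W\ge Z$, and $Z_W\to Z$ pointwise as $W$ increases to $S$. By bounded convergence, $\inf_WH_W(s_0)=\mu(s_0)+q$. ∎

## 6. Lattice operations alone cannot improve on κ-induction

Cyclic induction uses the coordinates of $L^S$. We now show that it is necessary to go beyond universal statements about lattice operations.

A *rule* is a class of triples $(E,\Phi,f)$ with $E$ complete and $\Phi$ monotone. It is *sound* if $f$ is valid in each of them. Terms are built from $\bot,\top,f$ using $\sqcap,\sqcup,\Phi$. The *depth* of a term is its nesting depth of $\Phi$.

**Theorem 11.** Let a sound rule accept $(E,\Phi,f)$.

(a) Suppose acceptance depends only on which inequalities hold between terms of depth at most $k$, where $k\ge1$. Then $f$ is $k$-inductive or $b_{k-1}=\mu$.

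(b) Suppose the rule is defined by a set of universal first-order sentences in the language $(\sqsubseteq,\sqcap,\sqcup,\bot,\top,\Phi,f)$. Then $f$ is $(\kappa+1)$-inductive for some $\kappa$, or $b_n=\mu$ for some finite $n$.

*Proof.* (a) Every term of depth at most $j$ has a value that is below $b_j$ or above $u_j$. This holds for the constants, persists as $j$ grows, and is preserved by meets and joins. Applying $\Phi$ gives a value below $b_{j+1}$ or above $\Phi(u_j)\sqsupseteq u_{j+1}$.

Define
$$\Phi'(x)=\begin{cases}\Phi(x)&x\sqsubseteq b_{k-1},\\ \Phi(x\sqcup u_{k-1})&\text{otherwise.}\end{cases}$$
This map is monotone, and it agrees with $\Phi$ on the values of all terms of depth at most $k-1$. So terms of depth at most $k$ have the same values under $\Phi$ and $\Phi'$, and the rule accepts $(E,\Phi',f)$. By soundness, $p=\operatorname{lfp}\Phi'\sqsubseteq f$.

If $p\sqsubseteq b_{k-1}$, then $p=\Phi(p)$, so $\mu\sqsubseteq p\sqsubseteq b_{k-1}\sqsubseteq\mu$. Otherwise $\Phi(u_{k-1})\sqsubseteq\Phi(p\sqcup u_{k-1})=p\sqsubseteq f$.

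(b) Suppose both conclusions fail. Let $u$ be the eventual value of $u_\kappa$. Since $f$ is valid,
$$\mu\sqsubseteq u\sqsubseteq f,\qquad u\sqsubseteq\Phi(u),\qquad\Phi(u)\not\sqsubseteq f.$$
Put $E'=\{b_n:n<\omega\}\cup\{x:x\sqsupseteq u\}$. This set contains $\bot,\top,f$ and is closed under $\sqcap,\sqcup,\Phi$. As an ordered set it is a chain of type $\omega$ followed by the complete lattice $[u,\top]$, so it is complete.

Universal sentences pass to substructures, so the rule accepts $(E',\Phi|_{E'},f)$. No $b_n$ is a fixed point, so the least fixed point $p$ in $E'$ lies above $u$. Then $p=\Phi(p)\sqsupseteq\Phi(u)$, so $p\not\sqsubseteq f$. This contradicts soundness. ∎

## 7. Two separations

**A four-state chain.** State $s_0$ moves to $s_1$. State $s_1$ moves to each of $s_1$, *goal* and *trap* with probability $1/3$. The state *goal* is terminal with $g=1$, and *trap* loops forever. Then $\mu(s_0)=\mu(s_1)=1/2$. Let $f$ be $3/4$ at $s_0$ and $1$ elsewhere.

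Here $\Phi(f)\equiv1$, so $u_\kappa=f$ for all $\kappa$, and $f$ is not $(\kappa+1)$-inductive for any ordinal $\kappa$. Also $b_n(s_1)<1/2$ for all finite $n$. So no rule covered by Theorem 11 proves $f$. But simple paths have at most three vertices, so $f$ is cyclically 3-inductive by Theorem 5.

**The benchmark `unif_gen`, variant 5.** This is the Fast Dice Roller with six outcomes, for which [1, Table 2] reports a timeout. The postexpectation is $[c=i]$. The bound $f$ is $1/6$ on the initial states
$$\mathit{ehigh}=\mathit{elow}+5,\quad n=6,\quad v=1,\quad c=0,\quad\mathit{running}=0,\quad\mathit{elow}\le i\le\mathit{ehigh},$$
and $1$ elsewhere. (The condition $\mathit{running}=0$ is stated in the program listing of [1] but omitted from the displayed bound, which would be false without it.)

From an initial state, the pairs $(v,c)$ evolve by fair choices as follows:
$$(1,0)\to(2,0),(2,1);\qquad(2,c)\to(4,2c),(4,2c+1);\qquad(4,3)\to(2,0),(2,1).$$
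For $c\le2$, the state $(4,c)$ moves to a terminal state with output $\mathit{elow}+2c$ or $\mathit{elow}+2c+1$. Each output has probability $\frac18\sum_{j\ge0}4^{-j}=\frac16$, so $f$ is valid.

No later state of the run is initial. On those later states $f=1$, and therefore $u_j=\Phi^j(1)$ there. So at an initial state $s$, for every finite $k\ge1$,
$$\Phi_s(u_{k-1})=\Phi^k(1)(s)=\tfrac16+\big(P^k(1-\mu)\big)(s)>\tfrac16.$$
The inequality is strict because after $k$ steps the run is, with positive probability, on the cycle $(2,1),(4,3)$, where $\mu<1$. Thus $f$ is not $k$-inductive for any finite $k$, and no amount of solver time would have removed the timeout.

At noninitial states, $\Phi_s(f)\le1=f(s)$. A longest simple path from an initial state is
$$(1,0),\ (2,1),\ (4,3),\ (2,0),\ (4,0),\ \text{terminal}.$$
It has six vertices. By Theorem 5, $f$ is cyclically 6-inductive, so the procedure of Theorem 8 verifies it.

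**Scope.** These results concern proving power and decidability. We make no claim about running time, and the formulas in Theorem 8 can be much larger than those of ordinary $k$-induction at the same depth.
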